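\documentclass[11pt,a4paper]{article}

\usepackage[intlimits]{amsmath}
\usepackage{amsthm,amssymb,cite}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}

\begin{document}

\title{\bf Strong coupling asymptotics of all negative eigenvalues for a $\delta$-interaction on a planar open arc}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $\gamma\subset\RR^2$ be a $C^4$ open arc of length $L$. Exner and Pankrashkin determined each eigenvalue of $-\Delta-\beta\delta(x-\gamma)$ with a fixed index up to an error $\cO(\beta^{-1}\log\beta)$ as $\beta\to+\infty$. Under the same hypothesis we prove a formula which has this accuracy for all negative eigenvalues simultaneously, up to the edge of the essential spectrum, and we show that this uniform remainder is optimal. The formula involves an explicit energy-dependent Robin problem on $(0,L)$ and a nonlocal term given by a renormalized energy of the arc. It implies that the number of negative eigenvalues is
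\[
\Big\lfloor \frac{L\beta}{2\pi}+\frac34+\cO\Big(\frac1\beta\Big)\Big\rfloor .
\]
\end{abstract}

\section{Introduction}

An attractive interaction concentrated on a curve is a standard model of a quantum wire from which the particle can leak; see the survey \cite{E08}. For a smooth planar curve $\gamma$ of length $L$ and $\beta>0$, let $H_\beta$ be the operator in $L^2(\RR^2)$ generated by the form
\[
\fh_\beta(f,f)=\iint_{\RR^2}|\nabla f|^2dx-\beta\int_\gamma|f|^2dS,\qquad f\in H^1(\RR^2).
\]
Below its essential spectrum $[0,+\infty)$ lie finitely many eigenvalues $E_1(\beta)\le\dots\le E_{N(\beta)}(\beta)$, see \cite{BEKS}. We put $E_j(\beta)=0$ for $j>N(\beta)$.

The limit $\beta\to+\infty$ was analyzed for loops by Exner and Yoshitomi \cite{EY}. For curves with endpoints, Exner and Pankrashkin \cite{EP} proved the following.

\begin{prop}\label{prop0}
Let $\gamma$ be a $C^4$ open arc with regular ends and curvature $\kappa$, and let $\mu_j^D$ be the Dirichlet eigenvalues of $-d^2/ds^2-\kappa^2/4$ on $(0,L)$. If $j$ is fixed, then
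\[
E_j(\beta)=-\frac{\beta^2}{4}+\mu_j^D+\cO\Big(\frac{\log\beta}{\beta}\Big),\qquad\beta\to+\infty.
\]
\end{prop}

They left open whether the remainder is optimal. Analogous results were later obtained for surfaces with boundary \cite{DEKP} and for curves with corners \cite{BKP}, again with a fixed index. On the other hand, $N(\beta)=L\beta/(2\pi)+\cO(\log\beta)$ by \cite[Theorem~2 and Remark~3.3]{EY}, so these statements describe a vanishing fraction of the discrete spectrum.

Our purpose is to describe all of it, with no loss of accuracy and no additional assumption. Three effects have to be taken into account. A wave running along $\gamma$ is reflected at the ends with a phase depending on its energy. The curvature-induced potential acquires an energy-dependent factor, which changes sign. Finally, near the threshold the ends interact with the whole arc through the surrounding plane.

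We use half-line solutions found by the Wiener--Hopf method. The idea of gluing two of them into an approximate eigenfunction is taken from Kaleta, Kwa\'snicki and Ma\l ecki \cite{KKM} and the works cited there. That paper treats $(-d^2/ds^2+m^2)^{1/2}$ on an interval, and its phase shift is the second summand of our phase \eqref{eq-theta}. For a straight segment at zero energy our integral equation has a logarithmic kernel. This case is classical, in particular as the ice-fishing problem, and its eigenvalue asymptotics was studied in \cite{Dav,Pol}; we use it only as an example showing optimality.

\section{Main result and scheme of the proof}

Let $\Gamma:[0,L]\to\RR^2$ be an injective $C^4$ map with $|\Gamma'|=1$. Put $I=(0,L)$, $\gamma=\Gamma(I)$ and $V=\kappa^2/4$, and let $\bar V$ be the mean value of $V$. To $\beta>0$ and an energy $E<0$ we attach the parameters
\begin{equation}\label{eq-par}
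\begin{gathered}
b=\beta/2,\qquad m=\sqrt{-E},\qquad k^2=b^2-m^2,\qquad p=k/b,\\
M=\max\{1,m\},\qquad \Lambda=\log(2+b/M),
\end{gathered}
\end{equation}
as well as
\begin{gather}
\vartheta=\vartheta(p)=\frac12\arcsin p+\frac1\pi\int_0^{\pi/2}\arcsin(p\cos\alpha)\,d\alpha,\label{eq-theta}\\
\ell=\frac{\tan\vartheta(p)}{k},\qquad w=w(p)=(1-p^2)(1-5p^2).\label{eq-lw}
\end{gather}
The number $k$ may be zero or imaginary, but $w$ and $b\ell>0$ are real analytic functions of $p^2<1$. Note that $\vartheta'(0)=\frac12+\frac1\pi$ and $\vartheta(1)=\frac{3\pi}8$. Let $\mu_j(w,\ell)$ be the $j$th eigenvalue of
\begin{equation}\label{eq-rob}
-y''-wVy=\mu y\ \text{ on } I,\qquad y(0)=\ell y'(0),\quad y(L)=-\ell y'(L),
\end{equation}
so that $\mu_j^D=\mu_j(1,0)$.

To define the nonlocal term, consider the operator
\[
Sf(s)=\frac1\pi\int_0^L K_0\big(m|\Gamma(s)-\Gamma(t)|\big)f(t)\,dt,\qquad s\in I,
\]
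where $K_n$ denotes the Macdonald function. Let $\Phi$ be the distribution on $[0,\infty)$ with the Laplace transform $\sqrt{z+m}$, i.e.\ Hadamard's finite part of $-(4\pi s^3)^{-1/2}e^{-ms}$. We set
\begin{equation}\label{eq-tau}
\tau_\pm(m)=\inf_h\ \mathrm{f.p.}\!\int_0^L h(s)\,Sh(s)\,ds ,
\end{equation}
where $h$ runs over the real distributions on $[0,L]$ which are smooth in $I$, equal $\Phi(s)$ near $0$, and equal $\pm\Phi(L-s)$ near $L$. These two functions depend on the arc only. By Lemma~\ref{lem-tau} below they are well defined and $|\tau_\pm(m)|\le C/M$.

Finally, let $\beta_j=\inf\{\beta:E_j(\beta)<0\}$ be the coupling at which the $j$th eigenvalue appears. Throughout the paper, $C$, $c>0$ and the constants implied by $\cO$, $\asymp$ and ``large'' depend only on $\gamma$.

\begin{theorem}\label{thm1}
{\rm(a)} For large $\beta$ and every $j\le N(\beta)$, the eigenvalue $E=E_j(\beta)$ satisfies
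\begin{equation}\label{eq-main}
E=-\frac{\beta^2}{4}+\mu_j(w,\ell)-\frac{2p^2}{L}\,\tau_\varepsilon(m)+\cO(\rho),\qquad
\rho=\frac1{\beta^2}+\frac{j^2\Lambda}{\beta^3},
\end{equation}
where $\varepsilon=(-1)^{j-1}$. Here $\rho\le C\beta^{-1}\log\beta$ for all $j\le N(\beta)$.

{\rm(b)} This relation determines the eigenvalue: if $\beta$ is large and $E\in[-\beta^2/2,0)$ satisfies \eqref{eq-main} for some $j\in\NN$, then $E_j(\beta)=E+\cO(\rho)$.

{\rm(c)} The uniform bound $\cO(\beta^{-1}\log\beta)$ is optimal. For a segment of length $2$ and large even $j$, the remainder in \eqref{eq-main} tends to $-(2\pi\beta_j)^{-1}\log\beta_j+\cO(\beta_j^{-1})$ as $\beta\downarrow\beta_j$.
\end{theorem}

We do not claim that $\rho$ is optimal for each intermediate value of $j$. At some cost in accuracy near the threshold, the formula can be made explicit.

\begin{corol}\label{cor1}
Put $\vartheta(p)=3\pi/8$ for $p>1$, and let $p_j$ be the positive root of $\frac12\beta Lp+2\vartheta(p)=\pi j$. For large $\beta$ and all $j\le N(\beta)$,
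\[
E_j(\beta)=-\frac{\beta^2}{4}(1-p_j^2)+w(p_j)\Big(\mu_j^D-\frac{\pi^2j^2}{L^2}\Big)+\cO\bigg(\frac1{\sqrt{1+|E_j(\beta)|}}\bigg).
\]
\end{corol}

The next statement gives the true size of the error in Proposition~\ref{prop0}. It tends to zero if and only if $j=o(\sqrt\beta)$.

\begin{corol}\label{cor2}
For large $\beta$ and all $j\le N(\beta)$ one has $-\beta^2/4+\mu_j^D-E_j(\beta)\asymp j^2/\beta$. If $j$ is fixed and $y_j$ is the real normalized eigenfunction for $\mu_j^D$, then
\[
E_j(\beta)=-\frac{\beta^2}4+\mu_j^D-\Big(1+\frac2\pi\Big)\frac{y_j'(0)^2+y_j'(L)^2}{\beta}+\cO_j(\beta^{-2}).
\]
\end{corol}

\begin{corol}\label{cor3}
The limits $\tau_\pm(0)=\lim_{m\to0}\tau_\pm(m)$ exist, and
\[
\beta_j=\frac{2\pi}{L}\Big(j-\frac34\Big)-\frac{2\tau_\varepsilon(0)}{\pi j}+\cO\Big(\frac{\log j}{j^2}\Big),\qquad j\to\infty.
\]
In particular, $N(\beta)=\big\lfloor \frac{L\beta}{2\pi}+\frac34+\cO(\beta^{-1})\big\rfloor$.
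\end{corol}

Let us describe the scheme of the proof. The operator $S/2$ is the trace on $\gamma$ of $(-\Delta+m^2)^{-1}$. Hence $S$ is compact, positive and injective in $L^2(I)$, and it decreases strictly with $m$. Write its eigenvalues as $1/b_n$, where $b_1(m)\le b_2(m)\le\dots$, and let $e_n$ be real orthonormal eigenfunctions. By the Birman--Schwinger principle \cite{BEKS},
\[
E_j(\beta)=-m^2\quad\Longleftrightarrow\quad b_j(m)=\beta/2 .
\]
We therefore take $m$ as the independent parameter and study $\nu_j=b_j(m)^2-m^2$ for large $j+m$. For a given $m$, let $\cM_j(\nu)$ be the value of $\mu_j(w,\ell)$ at $k^2=\nu$, $b^2=m^2+\nu$. The theorem rests on two estimates.

\begin{prop}\label{prop1}
If $m$ is large and $j\le m$, then $\nu_j=\cM_j(\nu_j)+\cO(m^{-2}+j^2m^{-3})$.
\end{prop}

\begin{prop}\label{prop2}
Let $j$ be large and $0<m\le j$. Define $k>0$ and $b=\sqrt{k^2+m^2}$ by $kL+2\vartheta(k/b)=\pi j$. Then
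\[
\nu_j=k^2-w\bar V-\frac2L\,\tau_\varepsilon(m)+\cO(\Lambda/b).
\]
\end{prop}

Section~\ref{sec-tec} contains auxiliary estimates, and Section~\ref{sec-half} solves the half-line problem. The two propositions are proved in Sections~\ref{sec-low} and~\ref{sec-up}. The second is the harder one, because near the threshold the second order of perturbation theory is as large as the first. In Section~\ref{sec-end} we deduce parts (a), (b) and the corollaries, and part (c) is proved in Section~\ref{sec-opt}.

\section{Technical estimates}\label{sec-tec}

We begin with the one-dimensional problem.

\begin{lemma}\label{lem-1d}
Let $w$ be bounded and $0\le\ell\le1$, and let $y$ be a real normalized eigenfunction for $\mu_j=\mu_j(w,\ell)$. Then $y'^2+j^2y^2\asymp j^2$ on $I$, $\mu_{j+1}-\mu_j\ge cj$, and
\begin{gather*}
\partial_w\mu_j=-\bar V+\cO(1/j),\qquad \partial_\ell\mu_j=-y'(0)^2-y'(L)^2,\\
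\partial_\ell\big(\mu_j(w,\ell)-\mu_j(0,\ell)\big)=\cO(1).
\end{gather*}
Moreover, $\cM_j'(\nu)=\cO(1/b)$ if $b$ is large, $m\le2b$ and $j\le Cb$.
\end{lemma}

\begin{proof}
We have $\mu_j(0,\ell)=q^2$, where
\begin{equation}\label{eq-free}
qL+2\arctan(\ell q)=\pi j .
\end{equation}
Thus $q\asymp j$ and $\mu_j=q^2+\cO(1)$. This gives the gap for large $j$; for bounded $j$ it follows from simplicity and continuity. The function $y'^2+q^2y^2$ has a bounded logarithmic derivative and its integral is $\asymp j^2$, which proves the first claim.

The Hellmann--Feynman formula gives $\partial_w\mu_j=-\int Vy^2$ and $\partial_\ell\mu_j=-A$, where $A=y'(0)^2+y'(L)^2$. The function $H=y'^2+(\mu_j+wV)y^2$ satisfies $H'=wV'y^2=\cO(1)$. Consequently,
\[
2q^2y^2+(yy')'=H+\cO(1)=\tfrac12A(1+\ell^2q^2)+\cO(1).
\]
Integrating against $V-\bar V$ we get $\int Vy^2=\bar V+\cO(1/j)$. Integrating against $1$ we get $A=4q^2/\big(L(1+\ell^2q^2)+2\ell\big)+\cO(1)$, where the main term does not depend on $w$.

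For fixed $m$ one has $\partial_\nu p^2=(1-p^2)/b^2$, and $0<\vartheta'(p)\le(1-p^2)^{-1/2}$ on $[0,1)$. Hence $\partial_\nu w=\cO(b^{-2})$ and $\partial_\nu\ell=\cO(b^{-3})$, which gives the last claim.
\end{proof}

To identify the indices of eigenvalues we use a variant of the bracketing of \cite{EY}, in a strip of fixed width.

\begin{lemma}\label{lem-br}
For all $m>0$ and $j\in\NN$ one has $\pi^2(j-1)^2/L^2-C\le\nu_j\le\pi^2j^2/L^2+C$.
\end{lemma}

\begin{proof}
Let $\beta=2b=2b_j(m)$. Use the normal coordinates $(s,t)\in I\times(-t_0,t_0)$ with a small fixed $t_0$, and write functions as $(1-t\kappa)^{-1/2}v$. After an integration by parts in $t$, the contribution of the strip to $\fh_\beta$ is
\[
\iint\Big[\big(1+2t\kappa+\cO(t^2)\big)v_s^2+v_t^2+\cO(v^2)\Big]ds\,dt-\int\Big[\beta v(s,0)^2+\sum_\pm\cO\big(v(s,\pm t_0)^2\big)\Big]ds ,
\]
with implied constants at most $C_0$, independent of $t_0$ and $\beta$. Let $\phi$ be the normalized ground state of the form $\int\phi'^2dt-\beta\phi(0)^2-C_0\sum_\pm\phi(\pm t_0)^2$. It is even. For large $b$ it is a multiple of $\cosh q(t_0-|t|)-C_0q^{-1}\sinh q(t_0-|t|)$ with $q=b+\cO(be^{-2bt_0})$. Hence for all $b$ the lowest eigenvalue is at least $-b^2-C$, and $\|t\phi\|\le\min\{t_0,C/(1+b)\}$. The second eigenvalue is at least the infimum over functions vanishing at $0$, which exceeds $C_0$ if $t_0$ is small.

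Write $v=y(s)\phi(t)+v^\perp$ with $v^\perp(s,\cdot)\perp\phi$. Since $\int t\phi^2dt=0$, the Cauchy--Schwarz inequality bounds the above expression from below by
\[
(1-C_1\|t\phi\|^2)\|y'\|^2-(b^2+C)\|y\|^2 .
\]
Here $C_1$ is independent of $t_0$, so we may assume $C_1\|t\phi\|^2\le1/2$. The exterior of the strip contributes a nonnegative amount. As $E_j(\beta)=-m^2<0$, the min-max principle yields
\[
-m^2\ge(1-C_1\|t\phi\|^2)\pi^2(j-1)^2/L^2-b^2-C .
\]
This implies first $j\le C(1+b)$ and then the lower bound. For the upper bound use the test functions $y(s)\zeta(t)e^{-b|t|}$, with $y\in H^1_0(I)$ and an even cut-off $\zeta$. They give $-m^2\le\big(1+C(1+b)^{-2}\big)\pi^2j^2/L^2-b^2+C$.
\end{proof}

We write $\hat u(\xi)=\int e^{-i\xi s}u\,ds$ and $D=-i\partial$, and use the $m$-dependent Sobolev norms
\[
\|u\|_\sigma=\|\br{D}^\sigma u\|_{L^2(\RR)},\qquad\br\xi=(\xi^2+M^2)^{1/2}.
\]
For $u$ given on $I$, the norm is the infimum over extensions if $\sigma>0$, and refers to the extension by zero if $\sigma\le0$. The pairing $\br{u,v}=\int uv$ is defined for $u\in H^\sigma(I)$ and $v\in H^{-\sigma}(\RR)$ supported in $\bar I$, and it is bounded by $\|u\|_\sigma\|v\|_{-\sigma}$.

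Let $T=(D^2+m^2)^{-1/2}$, the convolution with $\pi^{-1}K_0(m|s|)$ on $\RR$. Prolong $\Gamma$ slightly as an injective $C^4$ arc, and take a smooth cut-off $\zeta$ supported in the prolonged interval and equal to $1$ near $\bar I$. Then $S=T+R$ on $I$, where $R$ has the kernel
\[
R(s,t)=\frac{\zeta(s)\zeta(t)}\pi\Big[K_0\big(m|\Gamma(s)-\Gamma(t)|\big)-K_0\big(m|s-t|\big)\Big].
\]
Put $\cK(z)=zK_1(z)$, $W(x)=x^2\cK(m|x|)/(6\pi)$ and $\cE(x)=(1+|\log|x||)e^{-c|x|}$. Since $\cK(m|x|)=-m\partial_mK_0(m|x|)$, we have $\hat W(\xi)=-\frac16m^2\partial_\xi^2(\xi^2+m^2)^{-3/2}$. This is the origin of the factor $w$:
\begin{equation}\label{eq-W}
\hat W(k)=\frac{w}{2b^3}.
\end{equation}

\begin{lemma}\label{lem-R}
With $x=t-s$ one has, uniformly in $m>0$,
\begin{align}
&R(s,t)=W(x)\big(V(s)+\tfrac x2V'(s)\big)+\cO(x^4e^{-cm|x|}),&& s\in I,\label{eq-R1}\\
&|\partial_t^nR(s,t)|\le CM^{n-2}\cE(Mx),&& 0\le n\le4,\label{eq-R2}\\
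&|\partial_t^4R(s,t)-V(s)W^{(4)}(x)|\le CM\cE(Mx),&& s,t\in I,\label{eq-R3}\\
&\|Ru\|_{4-\sigma}\le CM\|u\|_{-\sigma},&&0\le\sigma\le4.\label{eq-R4}
\end{align}
\end{lemma}

\begin{proof}
Let $P=\int_0^1\Gamma'(s+\theta x)\,d\theta$ and $\Theta=1-|P|^2\in C^3$. Then $|\Gamma(s)-\Gamma(t)|=|x|\sqrt{1-\Theta}$ and $0\le\Theta\le1-c$. By Taylor's formula,
\[
\Theta=\int_0^1\!\!\int_0^1\Big(1-\cos\int_{s+\theta'x}^{s+\theta x}\kappa\Big)d\theta\,d\theta'=\frac{x^2}3\Big(V(s)+\frac x2V'(s)\Big)+\cO(x^4).
\]
We claim that $\Theta$ has bounded fourth derivatives. The only doubtful terms are $P\cdot\partial^4P$. For $x\ne0$, a fourth derivative of $P$ has the form $x^{-1}\int\Gamma^{(4)}(s+\theta x)\,d\omega(\theta)$, where $\omega$ is a fixed finite signed measure on $[0,1]$ of total mass zero; this follows by one integration by parts in $\theta$. Since $\Gamma'\cdot\Gamma^{(4)}=-3\kappa\kappa'\in C^1$, we have $P\cdot\Gamma^{(4)}(s+\theta x)=-3\kappa(s)\kappa'(s)+\cO(x)$, and the claim follows. Hence for $n\le4$
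\begin{equation}\label{eq-Th}
\partial_t^n\Theta=\cO(|x|^{(2-n)_+}),\qquad
\big|\partial_t^n\big(\Theta-\tfrac13x^2V(s)\big)\big|+|\partial_t^n(\Theta^2)|=\cO(|x|^{(3-n)_+}).
\end{equation}
As $K_0'=-K_1$, we can write $R=\zeta(s)\zeta(t)\,\Theta\,\Psi(mx,\Theta)$ with
\[
\Psi(z,\Theta)=\frac1{2\pi}\int_0^1\frac{\cK(|z|\sqrt{1-\theta\Theta})}{1-\theta\Theta}\,d\theta .
\]
The function $\cK$ decays exponentially with its derivatives, and $\cK(z)=A_1(z^2)+z^2A_2(z^2)\log z$ with entire $A_1,A_2$, see \cite[Sections 9.6, 9.7]{AS}. Thus $\Psi$ is $C^1$ in $z$, with $\Psi,\partial_z\Psi=\cO(e^{-c|z|})$ and $z^{n-2}\partial_z^n\Psi=\cO(\cE(z))$ for $n=2,3,4$. The same holds for its $\Theta$-derivatives. Since $W(x)=\frac13x^2\Psi(mx,0)$, the expansion of $\Theta$, \eqref{eq-Th} and the Leibniz rule give \eqref{eq-R1}--\eqref{eq-R3}. The kernel is symmetric, so \eqref{eq-R2} and the Schur test give \eqref{eq-R4} for $\sigma=0$. Duality and interpolation give the rest.
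\end{proof}

For $u\in L^2(I)$ we write $u_n=\br{u,e_n}$. The form of $S^{-1}$ is $\fa(u,v)=\sum_nb_nu_nv_n$, and
\begin{equation}\label{eq-var}
\fa(u,u)=\sup_{v\in C_c^\infty(I)}\big(2\br{u,v}-\br{Sv,v}\big).
\end{equation}

\begin{lemma}\label{lem-tail}
For all $m,B>0$,
\[
\fa(u,u)\le C\|u\|_{1/2}^2,\qquad \sum_{b_n\ge B}u_n^2\le\frac{C}{MB^2}\|u\|_{3/2}^2 .
\]
\end{lemma}

\begin{proof}
We have $\br{Tv,v}\ge\|v\|_{-1/2}^2$, while $|\br{Rv,v}|\le CM^{-2}\|v\|_{-1/2}^2$ by \eqref{eq-R4}. Thus $\br{Sv,v}\ge c\|v\|_{-1/2}^2$ for large $m$, and then for all $m$ by monotonicity. Now \eqref{eq-var} gives the first bound.

For the second let $\|u\|_{3/2}=1$. Since $\|u\|^2\le M^{-3}$, we may assume $B\ge M$. By the Lax--Milgram lemma, $u=Sv$ with $v$ supported in $\bar I$ and $\|v\|_{-1/2}\le C$. On $I$ the function $U=\br D^{-1}v$ equals $u-Rv-(T-\br D^{-1})v$. The last term vanishes for $m\ge1$, and for $m<1$ the symbol of $D(T-\br D^{-1})$ is bounded by $\br\xi^{-2}$. In both cases $\|U|_I\|_{3/2}\le C$.

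Fix a smooth $\eta$ with $\eta=1$ on $(-\infty,L/4]$ and $\eta=0$ on $[L/2,\infty)$, and put $\tilde v=\eta v$. The commutator $[\br D^{-1},\eta]$ has order $-2$ uniformly in $M$. Hence $\br D^{-1}\tilde v$ coincides on $(0,\infty)$ with some $\tilde U$ satisfying $\|\tilde U\|_{3/2}\le C$. Powers of $M+\partial$ preserve supports in $[0,\infty)$, and powers of $M-\partial$ preserve supports in $(-\infty,0]$. Therefore
\[
(M+\partial)^{-1/2}\tilde v=1_{s>0}\,Y,\qquad Y=(M-\partial)^{1/2}\tilde U,\qquad\|Y\|_1\le C .
\]
Applying $M+\partial$, we see that the Fourier transform of $\tilde v$ is $(M+i\xi)^{-1/2}\big(Y(0)+\omega(\xi)\big)$, where $Y(0)^2\le C/M$ and $\|\omega\|_{L^2}\le C$. In particular,
\[
J:=\int\min\{\br\xi^{-2},B^{-2}\}\,|Y(0)+\omega(\xi)|^2d\xi\le\frac C{MB}.
\]
Take $\psi\in C_c^\infty(0,L/4)$ with integral $1$, and put $v^\flat=B\psi(B\,\cdot)*\tilde v$ and $v^\sharp=\tilde v-v^\flat$. Both are supported in $\bar I$. The bounds $|\hat\psi(\xi)|\le C(1+|\xi|)^{-1}$ and $|1-\hat\psi(\xi)|\le C\min\{1,|\xi|\}$ give $\|v^\flat\|_{1/2}^2\le CB^2J$ and $\br{Sv^\sharp,v^\sharp}\le C\br{Tv^\sharp,v^\sharp}\le CJ$. Hence
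\[
\sum_{b_n\ge B}(S\tilde v)_n^2\le2B^{-3}\fa(v^\flat,v^\flat)+2B^{-1}\br{Sv^\sharp,v^\sharp}\le CJ/B .
\]
The part $(1-\eta)v$ is treated in the same way at the other end.
\end{proof}

\section{Half-line eigenfunctions}\label{sec-half}

Let $0<m\le2b$. For $z\notin(-\infty,-m]$ put
\begin{equation}\label{eq-chi}
\chi(z)=\sqrt{b+m}\,\exp\bigg(\frac1\pi\int_m^\infty\frac{z\,\alpha(t)\,dt}{t(t+z)}\bigg),\qquad X(z)=\frac{\sqrt{z+m}\,\chi(z)}{\sqrt2\,b},
\end{equation}
where $\alpha(t)=\arctan\big(\sqrt{t^2-m^2}/b\big)$. Define, for $s>0$,
\[
G(s)=\frac1{\sqrt2\,\pi}\int_m^\infty\frac{\sqrt{t-m}\;e^{-ts}}{(t^2+k^2)\chi(t)}\,dt,\qquad F(s)=\frac{\sin(ks+\vartheta)}k-G(s),
\]
and extend both functions by zero to $s<0$.

\begin{lemma}\label{lem-half}
The Laplace transform of $F$ is $X(z)/(z^2+k^2)$, and $TF=F/b$ on $(0,\infty)$. Furthermore,
\begin{gather}
0\le G(s)\le Cb^{-1}e^{-ms}(1+bs)^{-3/2},\qquad s>0,\label{eq-G}\\
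\chi(z)=\sqrt b\,\Big(1+\cO\big(\min\{1,(M+|z|)\Lambda/b\}\big)\Big),\qquad \Re z\ge0,\ |z|\le b,\label{eq-chi2}
\end{gather}
and $\chi(t)\ge c\sqrt{t+b}$ for $t>0$.
\end{lemma}

\begin{proof}
Let $\omega=\sqrt{m^2-z^2}$. Cauchy's formula for $\log(b+\omega)$ in the variable $z^2$, with one subtraction at $0$, reads $\chi(z)\chi(-z)=b+\omega$. Thus
\begin{equation}\label{eq-WH}
X(z)X(-z)=\frac{\omega(\omega+b)}{2b^2},\qquad 1-\frac b\omega=-\frac{z^2+k^2}{2b^2X(z)X(-z)} .
\end{equation}
Since $\alpha(t)=\pi/2+\cO(b/t)$, we have $\chi(t)\ge c\sqrt{t+b}$ for $t>0$. For the same reason, with $b$ and $m$ fixed, $|X(z)|$ is comparable to $|z|$ at infinity in $\Re z\ge0$. By \eqref{eq-WH} this extends to the whole slit plane.

Next, $X(ik)X(-ik)=1$, and the substitution $\alpha=\alpha(t)$ gives
\[
\frac1{2i}\log\frac{X(ik)}{X(-ik)}=\frac12\arctan\frac km+\frac k\pi\int_m^\infty\frac{\alpha(t)\,dt}{t^2+k^2}
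=\frac12\arcsin p+\frac1\pi\int_0^{\pi/2}\frac{p\,\alpha\sin\alpha\,d\alpha}{\sqrt{1-p^2\cos^2\alpha}} .
\]
Integration by parts shows that this is $\vartheta(p)$, so $X(\pm ik)=e^{\pm i\vartheta}$. On the cut, \eqref{eq-WH} gives $\Im X(-t+i0)=\sqrt{t-m}/(\sqrt2\chi(t))$. By Cauchy's formula, $X(z)/(z^2+k^2)$ is the sum of its principal parts at $\pm ik$ and of an integral over the cut. These are the Laplace transforms of $k^{-1}\sin(ks+\vartheta)$ and of $-G$, respectively.

By \eqref{eq-WH}, the two-sided Laplace transform of $(1-bT)F$ in the strip $|\Im k|<\Re z<m$ equals $-1/(2b^2X(-z))$. This function is analytic in $\Re z<m$ and decays like $1/|z|$. By the Paley--Wiener theorem, $(1-bT)F$ vanishes on $(0,\infty)$.

The bound \eqref{eq-G} follows from $(t^2+k^2)\chi(t)\ge c(t+b)^{5/2}$ for $t\ge m$. Finally, $\alpha(t)\le\min\{t/b,\pi/2\}$ shows that the integral in \eqref{eq-chi} is $\cO\big(\frac{|z|}b\log(2+\frac b{m+|z|})\big)$ for $\Re z\ge0$, which gives \eqref{eq-chi2}.
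\end{proof}

\section{Lower part of the spectrum}\label{sec-low}

From now on $d=\min\{s,L-s\}$ for $s\in I$.

\begin{proof}[Proof of Proposition \ref{prop1}]
For $j\le m$, the function $\cM_j$ maps the interval $[-m^2/2,(1+\pi^2/L^2)m^2]$ into itself with Lipschitz constant $\cO(1/m)$, by Lemma~\ref{lem-1d}. Its fixed point $\tilde\nu_j$ satisfies $\tilde\nu_j\ge-C$ and, for $j+1\le m$, $\tilde\nu_{j+1}-\tilde\nu_j\ge cj$. Take $k^2=\tilde\nu_j$ and $b^2=m^2+k^2$, so that $b\asymp m$. Let $y$ be the $j$th normalized eigenfunction of \eqref{eq-rob}; its eigenvalue is $k^2$. Extend $V$ to a function in $C_c^2(\RR)$, and $y$ to a solution on $\RR$. Then $|y|+|y'|/j\le Ce^{C|s|}$.

We first apply $T+R$ to $y$. For $s\in I$ put $Y(x)=y(s)\cos kx+y'(s)k^{-1}\sin kx=\cO(e^{C|x|})$. Duhamel's formula gives $y(s+x)=Y(x)+\cO(x^2e^{C|x|})$ and then
\[
y(s+x)=Y(x)-w\int_0^x\frac{\sin k(x-t)}k\big(V(s)+tV'(s)\big)Y(t)\,dt+\cO(x^4e^{C|x|}).
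\]
The even part of the integral is $V(s)y(s)\,x\sin(kx)/(2k)$, plus $V'(s)y'(s)$ times a function of $x$ alone of size $\cO(x^4e^{C|x|})$. Integrating against the kernel of $T$, and against \eqref{eq-R1} with the help of \eqref{eq-W}, we obtain on $I$
\[
Ty=\frac yb-\frac{wVy}{2b^3}+A_1V'y'+\cO(b^{-5}),\qquad Ry=\frac{wVy}{2b^3}+A_2V'y'+\cO(b^{-5}),
\]
with constants $A_1,A_2=\cO(b^{-5})$.

Next we add boundary layers. Put $c_-=y'(0)/\cos\vartheta$ and $c_+=-y'(L)/\cos\vartheta$, both $\cO(j)$, and
\[
f(s)=1_I(s)\big[y(s)-c_-G(s)-c_+G(L-s)\big].
\]
On $I$ we have $|f-y|\le Cjb^{-1}e^{-md}$ and $|f|\le Cj(b^{-1}+d)$, and $\|f\|=1+o(1)$. On $\RR$ we have $f=y-g^--g^++\cO(e^{-cb})$, where $g^-=y1_{s<0}+c_-G$ and $g^+$ is its analogue at $L$. Owing to the boundary condition in \eqref{eq-rob}, the function $y^-=c_-k^{-1}\sin(ks+\vartheta)$ has the same Cauchy data at $0$ as $y$. Hence
\[
g^-=(y-y^-)1_{s<0}+y^--c_-F,\qquad |y-y^-|\le Cjs^2(b^{-1}+|s|)e^{C|s|}.
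\]
The operator $T-1/b$ annihilates $y^-$ and $F$ on $(0,\infty)$. Together with \eqref{eq-R2} and \eqref{eq-G}, this shows that $(T-1/b)g^-$ and $Rg^-$ are $\cO(jb^{-4}e^{-cbs})$ on $I$. Therefore
\[
r:=(S-1/b)f=(A_1+A_2)V'y'+\cO\big(b^{-5}+jb^{-4}e^{-cbd}\big).
\]
An integration by parts gives $\int_IV'y'y=\cO(1)$, and we conclude that
\[
\|r\|\le Cjb^{-9/2},\qquad|\br{r,f}|\le C(b^{-5}+j^2b^{-6}).
\]

By the first bound there is an index $n(j)$ with $\nu_{n(j)}=\tilde\nu_j+\cO(jm^{-3/2})$, and $n(j)$ increases strictly with $j$. For $j_*=\lfloor m\rfloor$, equation \eqref{eq-free} gives $\tilde\nu_{j_*}\le\pi^2j_*^2/L^2-cj_*$. By Lemma~\ref{lem-br}, $\nu_n\ge\tilde\nu_{j_*}+cj_*$ for $n>j_*$. Thus $n(j_*)\le j_*$, which forces $n(j)=j$ for all $j\le m$. It also follows that $|1/b_n-1/b|\ge cjb^{-3}$ for $n\ne j$, whence $f_j^2=1+o(1)$. As in the Kato--Temple inequality,
\[
\Big(\frac1{b_j}-\frac1b\Big)f_j^2=\br{r,f}-\sum_{n\ne j}\frac{r_n^2}{1/b_n-1/b}=\cO(b^{-5}+j^2b^{-6}).
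\]
So $\nu_j=\tilde\nu_j+\cO(m^{-2}+j^2m^{-3})$, and the Lipschitz bound for $\cM_j$ finishes the proof.
\end{proof}

\section{Upper part of the spectrum}\label{sec-up}

We first study $\tau_\varepsilon$ for $\varepsilon=\pm1$. With $\eta$ as in the proof of Lemma~\ref{lem-tail}, put
\[
\Sigma u(s)=u(s)+\varepsilon u(L-s),\qquad\Pi u=(1-\eta)u+\eta'\int(1-\eta)u\,ds .
\]
The function $\Pi u$ vanishes for $s\le L/4$, equals $u$ for $s\ge L/2$, and has integral zero. The last property keeps our estimates uniform as $m\to0$. Namely, if $\int u=0$ and $|u^{(n)}(s)|\le e^{-cm}(1+|s|)^{-3/2}$ for $n\le3$, then
\begin{equation}\label{eq-mean}
\|u|_I\|_{5/2}+\|(Tu)|_I\|_{5/2}\le C .
\end{equation}
Indeed, in $Tu^{(n)}$ we may replace $K_0(m|x|)$ by $K_0(m|x|)-K_0(m)$, which is bounded by $|\log|x||$ because $0<\cK\le1$. We set
\[
\tilde a=-\Sigma\Pi\Phi,\qquad h=\Sigma\Phi+\tilde a .
\]

\begin{lemma}\label{lem-tau}
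For all $m>0$ one has $Sh\in H^{5/2}(I)$ and $\tau_\varepsilon(m)=\br{Sh,h}-\fa(Sh,Sh)=\cO(1/M)$.
\end{lemma}

\begin{proof}
The Fourier transform of $T\Phi$ is $(m-i\xi)^{-1/2}$, so $T\Phi=0$ on $(0,\infty)$. Thus $Sh=Rh+T\tilde a$ on $I$. Since $|\hat h|\le C\br\xi^{1/2}$, we have $\|h\|_{-\sigma}\le CM^{1-\sigma}$ for $\sigma\ge3/2$. Now \eqref{eq-R4} and \eqref{eq-mean} give $Sh\in H^{5/2}(I)$, $\br{Sh,h}=\cO(1/M)$ and $\|Sh\|_{1/2}\le CM^{-3/2}$. The distributions admitted in \eqref{eq-tau} are exactly $h-v$ with $v\in C_c^\infty(I)$. It remains to use \eqref{eq-var} and Lemma~\ref{lem-tail}.
\end{proof}

Now let $j$ be large and $m\le2j$; this range is wider than in Proposition~\ref{prop2}. Define $k$ and $b$ as there, so that $k\asymp b\asymp j$ and $c\le2\vartheta\le3\pi/4$. Let $\varepsilon=(-1)^{j-1}$. The function $y(s)=\sin(ks+\vartheta)$ satisfies $y(L-s)=\varepsilon y(s)$. Put
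\[
\delta=(2b^3)^{-1/2},\qquad a=\Sigma\Pi(kG),\qquad f=\Sigma(kF)-y+a .
\]
Then $f$ vanishes outside $I$, and $|f-y|\le C(1+bd)^{-3/2}$ on $I$ by \eqref{eq-G}. Hence $\|f\|^2=L/2+\cO(1/b)$. By Lemma~\ref{lem-half},
\begin{equation}\label{eq-res}
r:=(S-1/b)f=Rf+(T-1/b)a\quad\text{on }I .
\end{equation}

\begin{lemma}\label{lem-qm}
One has $\|f\|_{-3/2}+\|r\|_{3/2}\le C\delta$, $\|f-\delta h\|_{-5/2}\le C\delta\Lambda/b$, and
\[
\br{r,f}-\fa(r,r)=\delta^2\Big(\frac L2\,w\bar V+\tau_\varepsilon(m)+\cO(\Lambda/b)\Big).
\]
\end{lemma}

\begin{proof}
For $s>0$ we have $-\Phi(s)=\pi^{-1}\int_m^\infty\sqrt{t-m}\,e^{-ts}dt$. By Lemma~\ref{lem-half},
\begin{equation}\label{eq-dens}
\frac{k}{\sqrt2\,(t^2+k^2)\chi(t)}=\delta\Big(1+\cO\big((1+t)\Lambda/b\big)\Big),\qquad t\ge m .
\end{equation}
Hence $a-\delta\tilde a$ and its first three derivatives are $\cO\big(\delta\Lambda b^{-1}e^{-cm}(1+|s|)^{-3/2}\big)$. By \eqref{eq-mean}, on $I$,
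\begin{equation}\label{eq-a}
\|(T-1/b)a-\delta T\tilde a\|_{5/2}\le C\delta\Lambda/b .
\end{equation}

We separate the oscillating part of $f$. Take $\psi\in C_c^\infty(I)$ with $\psi=1$ for $d\ge1/b$ and $\psi^{(n)}=\cO(b^n)$ for $n\le4$. Write
\[
f=\varphi+g,\qquad\varphi=k^{-4}(\psi y)^{(4)} .
\]
Then $\varphi$ is bounded and equals $y$ for $d\ge1/b$, so $\|g\|_{L^1}\le C/b$. Moreover, $\|\varphi\|_{-\sigma}\le Cb^{-\sigma}$ for $0\le\sigma\le4$. We claim that
\begin{equation}\label{eq-four}
|\hat g(\xi)-\delta\hat h(\xi)|\le C\delta\br\xi^{1/2}\min\{1,\Lambda\br\xi/b\}.
\end{equation}
For $|\xi|\ge k/2$ this follows from $|\hat g|\le C/b$. For $|\xi|<k/2$ we have $\hat y=0$, $\hat\varphi=\cO(\xi^4b^{-5})$ and $\hat F=X(i\xi)/(k^2-\xi^2)$, so it follows from \eqref{eq-chi2} and the bound for $a-\delta\tilde a$. As a consequence,
\begin{equation}\label{eq-g}
\|g\|_{-3/2}\le C\delta M^{-1/2},\qquad\|g-\delta h\|_{-5/2}\le C\delta M^{-1/2}\Lambda/b .
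\end{equation}
The stated bounds for $f$ follow. Combining them with \eqref{eq-R4}, \eqref{eq-res} and \eqref{eq-a} we get $\|r\|_{3/2}\le C\delta$ and $\|r-\delta Sh\|_{1/2}\le C\delta\Lambda/b$. Thus, up to errors $\cO(\delta^2\Lambda/b)$,
\[
\fa(r,r)=\delta^2\fa(Sh,Sh),\quad\br{(T-1/b)a,f}=\delta^2\br{T\tilde a,h},\quad\br{Rg,g}=\delta^2\br{Rh,h}.
\]
In the last relation the error is bounded by $CM\|g-\delta h\|_{-5/2}\|g+\delta h\|_{-3/2}$, and we used \eqref{eq-g}.

It remains to treat the terms containing $\varphi$. We have $R\varphi=k^{-4}\int\partial_t^4R\;\psi y\,dt=\cO(Mb^{-4})$ by \eqref{eq-R2}, hence $\br{R\varphi,g}=\cO(b^{-4})$. By \eqref{eq-R3}, on $I$,
\[
R\varphi=\hat W(k)Vy-k^{-4}V\,W^{(4)}*\big((1-\psi)y\big)+\cO(b^{-4}).
\]
The $L^1(I)$ norm of the convolution is at most $C\int|W^{(4)}(x)|(|x|+1/b)\,dx\le C(1+m/b)$, by scaling. Therefore \eqref{eq-W} gives $\br{R\varphi,\varphi}=\frac12\delta^2Lw\bar V+\cO(b^{-4})$. Summing up and using Lemma~\ref{lem-tau} we obtain the result.
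\end{proof}

The next lemma shows that the quantity just computed governs the eigenvalue. Put
\[
Z(u)=\sum_{n\ne j}\frac{b_n^2u_nr_n}{b-b_n}.
\]

\begin{lemma}\label{lem-sp}
If $j$ is large and $m\le j$, then $f_j^2=L/2+\cO(1/b)$, and for $\|u\|_{3/2}\le1$ one has
\[
u_jf_j=\br{u,f}-\fa(u,r)-Z(u)+\cO(\delta/b),\qquad Z(u)=\cO(\delta\Lambda/b).
\]
\end{lemma}

\begin{proof}
At first assume only $m\le2j$. Since $kL=\pi j-2\vartheta$ with $c\le2\vartheta\le3\pi/4$, Lemma~\ref{lem-br} gives $|b_n-b|\ge c|n-j|$ for $n\ne j$. Call $n$ \emph{near} if $|n-j|\le j/2$, and \emph{far} otherwise. For near $n$ we have $b_n\asymp b$, and for far $n$ we have $|b_n-b|\ge c(b_n+b)$. By the definition of $r$,
\[
f_n=\frac{b\,b_n}{b-b_n}\,r_n=\Big(b_n+\frac{b_n^2}{b-b_n}\Big)r_n,\qquad n\ne j .
\]
Using Lemma~\ref{lem-tail} we infer that $\sum_{n\ne j}f_n^2\le Cb\,\fa(r,r)+Cb^4\sum_{\text{near}}r_n^2\le C/b$, which is the first claim. We also obtain the identity
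\begin{equation}\label{eq-id}
u_jf_j=\br{u,f}-\fa(u,r)-Z(u)+b_ju_jr_j .
\end{equation}

By Lemma~\ref{lem-tail}, the sum of $b_n^2|u_nr_n|$ over any block $B\le b_n<2B$ is at most $C\delta/M$. The same holds for the block $b_n<M$, where the sum is at most $M^2\|u\|\|r\|$. Hence the last term of \eqref{eq-id} is $\cO(\delta/b)$. The far indices contribute to $Z(u)$ at most
\[
C\delta\sum_{i\ge0}\frac1{b+2^iM}\le C\delta\Lambda/b ,
\]
and the near ones at most $C\delta$. So \eqref{eq-id} yields the preliminary bound
\begin{equation}\label{eq-coef}
|u_j|\le Cj^{-3/2}\|u\|_{3/2}\qquad\text{for all large }j\ge m/2 .
\end{equation}

Now let $m\le j$. Then \eqref{eq-coef} applies to every near index $n$, for both $u$ and $r$, and gives $b_n^2|u_nr_n|\le C\delta/b$. The near indices with $|n-j|\le b/M$ therefore contribute $\cO(\delta\Lambda/b)$ to $Z(u)$. By the block estimate, the other near indices contribute at most $C(M/b)(\delta/M)=C\delta/b$.
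\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2}]
Apply Lemma~\ref{lem-sp} to a multiple of $r$. As $r_j=(1/b_j-1/b)f_j$, we get
\begin{equation}\label{eq-fin}
\Big(\frac1{b_j}-\frac1b\Big)\Big(\frac L2+\cO(1/b)\Big)=\br{r,f}-\fa(r,r)-Z(r)+\cO(\delta^2/b),
\end{equation}
with $Z(r)=\cO(\delta^2\Lambda/b)$. By Lemma~\ref{lem-qm} this means $b_j^2=b^2-w\bar V-2\tau_\varepsilon(m)/L+\cO(\Lambda/b)$.
\end{proof}

\section{Returning to the operator $H_\beta$}\label{sec-end}

\begin{proof}[Proof of Theorem \ref{thm1}\,{\rm(a), (b)}]
We claim that for large $j+m$
\begin{equation}\label{eq-nu}
\nu_j=\cM_j(\nu_j)-\frac{2p^2}L\,\tau_\varepsilon(m)+\cO(\rho),
\end{equation}
the parameters being taken at $b=b_j(m)$. By Lemma~\ref{lem-br}, $b\asymp j+m$ and $|p^2|\le Cj^2/b^2$. For $j\le m$ the claim is Proposition~\ref{prop1}, because $p^2\tau_\varepsilon=\cO(j^2b^{-3})$. For $j\ge m$ let $k$ be as in Proposition~\ref{prop2}. It solves \eqref{eq-free} with the corresponding $\ell$, and $\nu_j=k^2+\cO(1)$. Hence Lemma~\ref{lem-1d} gives
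\begin{equation}\label{eq-conv}
\cM_j(\nu_j)=\cM_j(k^2)+\cO(1/b)=k^2-w\bar V+\cO(1/b).
\end{equation}
Since $(1-p^2)\tau_\varepsilon=\cO(1/b)$, the claim follows from Proposition~\ref{prop2}. By the Birman--Schwinger principle \eqref{eq-nu} is the relation \eqref{eq-main}, and $j\le Cb$ gives the bound for $\rho$. This proves (a).

In the situation of (b), \eqref{eq-main} and \eqref{eq-free} show that $\nu=\beta^2/4-m^2$ lies in an interval of the form given in Lemma~\ref{lem-br}, as does $\nu_j$. On this interval the function $\nu\mapsto\cM_j(\nu)-2p^2\tau_\varepsilon(m)/L$ has Lipschitz constant $\cO(1/\beta)$. Comparing with \eqref{eq-nu} we get $\nu-\nu_j=\cO(\rho)$, that is, $E=E_j(\beta')$ with $\beta'^2=\beta^2+\cO(\rho)$. For $0\le x\le1$ we have $\fh_{(1+x)\beta}=(1-x)\fh_\beta+x\fh_{2\beta}$ and $\fh_{2\beta}\ge-C\beta^2$. By the min-max principle, $0\le E_j(\beta)-E_j((1+x)\beta)\le Cx\beta^2$. Hence $E_j(\beta)-E_j(\beta')=\cO(\rho)$.
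\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Let $\Delta_j=\mu_j^D-\pi^2j^2/L^2$. By Lemma~\ref{lem-1d}, $\partial_w\mu_j=\Delta_j+\cO(1/j)$. Integrating from $1$ to $w$ we get $\mu_j(w,0)-\mu_j(0,0)=w\Delta_j+\cO(|1-w|/j)$, where $1-w=\cO(j^2/b^2)$. By the same lemma, replacing the second argument $0$ by $\ell$ changes this difference by $\cO(1/b)$. As $\rho\le C/M$, the theorem gives
\[
k^2-\mu_j(0,\ell)=w\Delta_j+\cO(1/M).
\]
Now keep $b$ fixed and regard the left-hand side as a function of $k^2$. If $m$ is large, its derivative is $1+\cO(1/m)$ within a bounded distance of the given point, because $\partial\ell/\partial k^2=\cO(b^{-2}m^{-1})$. So it vanishes at $k^2-w\Delta_j+\cO(1/m)$, and by \eqref{eq-free} this zero is $b^2p_j^2$. Since $w-w(p_j)=\cO(b^{-2})$, the claim follows. If $m$ is bounded, \eqref{eq-free} gives $kL+2\vartheta(k/b)=\pi j+\cO(1/b)$. As $\vartheta$ is nondecreasing, $k=bp_j+\cO(1/b)$, which suffices.
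\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
The quantities $p^2$, $1-w$ and $\rho$ are $\cO(j^2/\beta^2)$. Hence $E_j(\beta)+\beta^2/4=\mu_j(1,\ell)+\cO(j^2/\beta^2)$. Here $\ell\asymp1/\beta$, and $\partial_\ell\mu_j\asymp-j^2$ as long as $j\ell\le C$, by Lemma~\ref{lem-1d}. This proves the first claim. For fixed $j$ we have $\ell=(1+2/\pi)/\beta+\cO_j(\beta^{-3})$, and the simple eigenvalue $\mu_j(1,\ell)$ is smooth in $\ell$ up to $\ell=0$. Taylor's formula gives the second claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor3}]
We have $\beta_j=2\lim_{m\to0}b_j(m)$. Let $m\to0$ in Proposition~\ref{prop2}; then $k\to\pi(j-\frac34)/L$ and $w\to0$. So every limit point $\tau$ of $\tau_\varepsilon(m)$ satisfies
\[
\frac{\beta_j^2}4=\frac{\pi^2}{L^2}\Big(j-\frac34\Big)^2-\frac{2\tau}L+\cO\Big(\frac{\log j}j\Big)
\]
for all large $j$ of the corresponding parity. Hence the limit point is unique, and we take the square root. Finally, $N(\beta)$ is the number of $j$ with $\beta_j<\beta$.
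\end{proof}

\section{Optimality of the remainder}\label{sec-opt}

\begin{proof}[Proof of Theorem \ref{thm1}\,{\rm(c)}]
Here $L=2$, $R=0$ and $\varepsilon=-1$. Put $x=s-1$. The distributions $f$, $r$, $h$ are odd in $x$, and for large $n$ the eigenfunction $e_n$ is odd exactly when $n$ is even. As $m\to0$, the form of $S$ on odd elements of $H^{-1/2}$ converges in norm to the form with the kernel $-\pi^{-1}\log|s-t|$. By their explicit formulas, $f$, $r$, $h$ and $Sh$ converge as well. The estimates of Section~\ref{sec-up} are uniform in $m$, so they persist for odd functions at $m=0$, and we work in this limit. Then $k=b=\frac\pi2(j-\frac34)$. We write $\tau=\tau_-(0)$ and $\lambda=(\pi b)^{-1}\log b$, and compute the right-hand side of \eqref{eq-fin} up to $\cO(\delta^2/b)$.

Splitting the integral in \eqref{eq-chi} at $t=b$ we obtain
\[
\chi(z)=\sqrt b\,\Big(1+\lambda z+\cO\big(b^{-1}(1+|z|)^{5/4}\big)\Big),\qquad\Re z\ge0,\ |z|\le b .
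\]
Use this instead of \eqref{eq-chi2} in the derivation of \eqref{eq-dens}--\eqref{eq-four}. With $\dot h=\Sigma(\Phi'-\Pi\Phi')$ it gives
\[
\|f-\delta(h+\lambda\dot h)\|_{-5/2}+\|r-\delta S(h+\lambda\dot h)\|_{5/2}\le C\delta/b .
\]
Let $\cQ(u,v)=\br{Su,v}-\fa(Su,Sv)$. We have $\cQ(h,\dot h)=\cQ(\dot h,h)$. Indeed, pieces attached to different ends have disjoint singular supports. The pieces attached to the same end contribute $\br{T\Pi\Phi,\Pi\Phi'}$ to the first term in either order, because $T\Phi=T\Phi'=0$ on $(0,\infty)$; one checks this for $m>0$ and passes to the limit. Thus
\begin{equation}\label{eq-s1}
\br{r,f}-\fa(r,r)=\delta^2\big(\tau+2\lambda\cQ(\dot h,h)+\cO(1/b)\big).
\end{equation}

To evaluate $Z(r)$, apply Lemma~\ref{lem-sp} with a large even index $n$ in place of $j$, taking for $u$ a multiple of our $r$. Together with Lemma~\ref{lem-qm} and \eqref{eq-a} this gives
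\[
b_n^2r_n^2=\frac{\delta^2}{\pi n}\Big(\tau^2+\cO\Big(\frac{\log n}n+\frac{\log j}j\Big)\Big).
\]
By Proposition~\ref{prop2}, $b-b_n=\frac\pi2(j-n)+\cO(1/n)$. The sum of $1/(n(j-n))$ over even $n\ne j$ is $(2j)^{-1}\log j+\cO(1/j)$. The error terms and the finitely many small indices contribute $\cO(\delta^2/j)$ to $Z(r)$. Hence
\begin{equation}\label{eq-s2}
Z(r)=\delta^2\big(\tfrac12\lambda\tau^2+\cO(1/b)\big).
\end{equation}

It remains to compute two numbers. Let $\phi=(1-x^2)_+^{-1/2}$ and $A=\sqrt{2/\pi}$. Then $h=A(\phi'+Q\phi)$ with a smooth odd $Q$, and near $x=1$
\[
Q(x)=\frac{\big((1+x)/2\big)^{3/2}-x}{1-x^2},\qquad\text{so}\quad Q(1)=\frac18,\quad Q'(1)=-\frac7{64}.
\]
We use the classical relations $S\phi'=0$ and $S(P_n\phi)=P_n/n$ for the Chebyshev polynomials $P_n(\cos\theta)=\cos n\theta$. The first gives $Sh=AS(Q\phi)$, and hence $\cQ(u,h)=A\br{Su,\phi'}$. For odd $n$ one has $\br{P_n/n,\phi'}=-\pi$ and $\br{P_n/n,(x\phi')'}=\frac\pi2(1+n^2)$. Expanding $Q$ in the $P_n$ and using $P_n(1)=1$, $P_n'(1)=n^2$, we find
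\[
\tau=A\br{Sh,\phi'}=-2Q(1)=-\frac14,\qquad A\br{Sh,(x\phi')'}=Q(1)+Q'(1)=\frac1{64}.
\]
Furthermore, $\dot h=-(xh)'-h/2$ modulo $C_c^\infty(I)$, on which $\cQ(\cdot,h)$ vanishes. Since $h$ has integral zero, $S\big((xh)'\big)=x(Sh)'$. Therefore $\cQ(\dot h,h)=\frac1{64}-\frac\tau2=\frac9{64}$.

Inserting \eqref{eq-s1} and \eqref{eq-s2} into \eqref{eq-fin} we arrive at $\nu_j=k^2-\tau-\lambda/4+\cO(1/b)$. By \eqref{eq-conv}, the remainder in \eqref{eq-main} at $m=0$ equals $-\lambda/4+\cO(1/b)$. Since $\beta_j=2b+\cO(1/b)$, this is the assertion.
\end{proof}

\end{document}
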